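# Number operator estimates and the Grassmann $\Psi^4_2$ model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the two constructions that De Vecchi, Fresta, Gordina and Gubinelli obtain from their twisted non-commutative $L^p$ spaces: the Grassmann analog of the $\Phi^4_2$ measure on the torus, and the weak solution of its stochastic quantization equation. Both follow from one Cauchy–Schwarz inequality on Fock space, which bounds a local Wick polynomial by the square root of the number operator. We use no hypercontractivity, martingale inequalities, Itô formula or Besov spaces, and we obtain both theorems for a wider range of parameters.

# Table of contents

1. Introduction
2. Twisted $L^p$ spaces and Araki–Wyss factors
3. Number operator estimates
4. Stochastic calculus
5. Applications

# 1 Introduction

Euclidean Fermi fields can be realized as bounded anticommuting operators [OS73], a fact on which the Grassmann stochastic analysis of [ABDG22, DFG22] rests. Boundedness is lost when one forms Wick powers and removes the ultraviolet cut-off. To integrate such variables, De Vecchi, Fresta, Gordina and Gubinelli [DFGG25] introduced a scale of twisted spaces $\mathbb L^p$.

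Their paper culminates in two theorems, which we cite with the numbering of the May 2023 arXiv version. Theorem 5.1, with the underlying Theorem 5.3, constructs the quartic Gibbs perturbation of the Grassmann Gaussian field with covariance $(1-\Delta)^{\theta-1}$ on $\mathbb T^2$, for $7\theta<1$. Theorem 5.14 removes the cut-off from a Langevin equation with cubic drift, in the weak sense of Jona-Lasinio and Mitter [JM85]. There a regularization parameter, also called $\theta$, must lie in $(\frac{19}{40},\frac12)$.

Both theorems come down to exponentiating an unbounded element $x$, and for this it suffices that $\|x\|_{\mathbb L^p}=O(p^\alpha)$ with $\alpha<1$. The proofs in [DFGG25], the only ones we know, follow the bosonic pattern. Hypercontractivity [LR11] gives $p^2$ for a quartic polynomial, and Nelson's splitting [Nel66] trades this against a cut-off bound. The dynamics also requires Burkholder's inequality [JX03], an Itô formula, Lévy's characterization and Besov estimates.

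Fermions allow a more direct route. In a local Wick monomial, all legs except the one of highest frequency can be estimated in operator norm. The remaining leg costs a square root of the number operator and gains a power of the frequency. For even $p$, the $\mathbb L^p$ norm of a polynomial is computed by a vacuum expectation in which only $O(p)$ particles occur. Hence the quartic interaction has $\mathbb L^p$ norm $O(\sqrt p)$, like a Gaussian variable. The same inequality, applied to the leg carried by the noise, bounds Itô integrals.

The ingredients are classical. Lemma 3.3 is a form of the $N_\tau$ estimates of Glimm and Jaffe [Gli67, GJ71]; see [Ott09, Chr23, Vis25] for other fermionic bounds of this type. Summing an exponential series by counting particles is the usual analytic vector argument [Nel59]. The closest recent use of such ideas is by Chandra, Hairer and Peev [CHP25], who control fermionic Wick products by seminorms that limit the number of particles, and solve a singular SPDE locally. Renormalization group methods [GMR21, DFG22] reach more singular models and infinite volume, but they yield correlation functions at small coupling rather than densities in $\mathbb L^p$.

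We prove the following.

a) The theorem on the Gibbs measure holds for all $0\leqslant\theta<\frac14$, with sub-Gaussian bounds on the interaction (Section 5.1). The interaction diverges in $\mathbb L^2$ for $\theta\geqslant\frac14$.

b) The theorem on weak solutions holds for all $0<\theta<\frac12$, with a polynomial rate of convergence (Section 5.2).

We take the definitions from [DFGG25] but none of its lemmas. We do not reprove its general Itô calculus, which these two theorems turn out not to need.

Throughout, $\mathbb T^2$ carries its normalized Haar measure, $\langle k\rangle=(1+|k|^2)^{1/2}$, $A=-\Delta+m^2$ with $m>0$, and $P_N$ projects onto the Fourier modes $|k|\leqslant N$. Constants in $\lesssim$ never depend on cut-offs or on the particle number $n$. They depend on $p$ only where we write $\lesssim_p$.

# 2 Twisted $L^p$ spaces and Araki–Wyss factors

This section fixes the setting and reduces the convergence of exponentials to a moment bound.

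## 2.1 Twisted $L^p$ spaces

Let $\omega$ be a faithful normal state on a von Neumann algebra $\mathscr M$, with modular group $\sigma$. Let $\mathscr M_a$ be the algebra of entire elements, and write $[x]_\tau=\sigma_{-\mathrm i\tau}(x)$. We use three standard facts about Haagerup's spaces $L^p(\mathscr M)$; see [Ter81] and [JX03, Sections 1–2].

- The norms $\|y\|_p=(\operatorname{tr}|y|^p)^{1/p}$ satisfy Hölder's inequality.
- There is a positive $D\in L^1(\mathscr M)$ with $\omega(x)=\operatorname{tr}(xD)$, and $D^ax=[x]_aD^a$ for $x\in\mathscr M_a$ and $a\geqslant0$.
- An $\omega$-preserving conditional expectation $E$ commutes with $\sigma$, and $D^{\frac1{2p}}xD^{\frac1{2p}}\mapsto D^{\frac1{2p}}E(x)D^{\frac1{2p}}$ is a contraction in $L^p(\mathscr M)$.

For $1\leqslant p\leqslant\infty$, the space $\mathbb L^p$ of [DFGG25] is the completion of $\mathscr M_a$ in the norm
$$\|x\|_{\mathbb L^p}=\sup_{|t|\leqslant1-\frac1{2p}}\|T^{(p)}_t(x)\|_p,\qquad T^{(p)}_t(x)=D^{\frac1{2p}}[x]_tD^{\frac1{2p}}.$$
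If $\frac1r=\frac1p+\frac1q\leqslant1$, then $T^{(r)}_t(xy)=T^{(p)}_{t+1/(2q)}(x)\,T^{(q)}_{t-1/(2p)}(y)$, and both shifted parameters are admissible when $t$ is. Therefore
$$\|xy\|_{\mathbb L^r}\leqslant\|x\|_{\mathbb L^p}\|y\|_{\mathbb L^q}.\tag{2.1}$$
In particular the norms increase with $p$ and dominate $|\omega(x)|$. Conditional expectations as above are contractions on $\mathbb L^p$. We denote by $\mathbb L^{\infty-}$ the Fréchet algebra obtained by completing $\mathscr M_a$ in all the norms with $p<\infty$.

**Lemma 2.1.** *Let $0\leqslant\alpha<1$. Suppose that $x,y\in\mathbb L^{\infty-}$ have $\mathbb L^p$ norms at most $Kp^\alpha$ for all $p<\infty$. Then the series for $\mathrm e^x$ and $\mathrm e^y$ converge in $\mathbb L^{\infty-}$, and*
$$\|\mathrm e^x-\mathrm e^y\|_{\mathbb L^p}\leqslant C_{p,K,\alpha}\|x-y\|_{\mathbb L^{2p}}.$$

**Proof.** Telescoping and (2.1) give
$$\|x^j-y^j\|_{\mathbb L^p}\leqslant j\,\big(K(2pj)^\alpha\big)^{j-1}\|x-y\|_{\mathbb L^{2p}}.$$
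After division by $j!$ this is summable, since $\alpha<1$. The case $y=0$ gives convergence of the series. □

## 2.2 Araki–Wyss factors

Fix $0<\mu<1$ and a Hilbert space $\mathcal H$ with conjugation $\Theta$. On $\mathcal K=\mathcal H\oplus\mathcal H$ set
$$S(f\oplus g)=\mu^2\Theta g\oplus\mu^{-2}\Theta f,\qquad\delta=\mu^{-4}\oplus\mu^4.$$
On the fermionic Fock space over $\mathcal K$, with vacuum $\Omega$, set
$$\beta(F)=a^*(F)+a(SF),\qquad F\in\mathcal K.$$
Recall that $\|a(F)\|=\|F\|$. The operators $\beta(F)=\beta(SF)^*$ generate the Araki–Wyss factor. Its vacuum state is faithful, and $[\beta(F)]_\tau=\beta(\delta^\tau F)$; see [AW64, Hia03].

We assume that $\mathscr M$ contains this factor, and that $\omega$ and $\sigma$ restrict to the vacuum state and its modular group. A *polynomial* is a polynomial in the $\beta(F)$, which we also regard as an operator on Fock space.

For an even or odd polynomial $R$, put
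$$\beta(F)\diamond R=a^*(F)R\pm R\,a(SF),\tag{2.2}$$
with the sign $+$ when $R$ is even. By the anticommutation relations, (2.2) equals $\beta(F)R$ minus the contractions of $\beta(F)$ with the factors of $R$. Since contractions are invariant under $\sigma$, we have
$$[\beta(F)\diamond R]_\tau=\beta(\delta^\tau F)\diamond[R]_\tau.$$
Iterating $\diamond$ gives the Wick product $[\![\beta(F_1)\cdots\beta(F_r)]\!]$, which is multilinear and antisymmetric. By (2.2),
$$\sup_{|\tau|\leqslant2}\big\|\big[\,[\![\beta(F_1)\cdots\beta(F_r)]\!]\,\big]_\tau\big\|\leqslant C_\mu^r\,\|F_1\|\cdots\|F_r\|.\tag{2.3}$$

# 3 Number operator estimates

We first bound $\mathbb L^p$ norms by operator norms on states with few particles. We then estimate those operator norms for local Wick polynomials.

**Definition 3.1.** *For $n\geqslant1$, let $\Pi_n$ be the projection onto states with at most $n$ particles. For a polynomial $x$, and for a polynomial-valued function $R$ on a measure space $Y$, set*
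$$|x|_n=\sup_{|\tau|\leqslant2}\|\Pi_n[x]_\tau\Pi_n\|,\qquad\|R\|_{n,Y}=\sup\Big(\int_Y\|R^\sharp(y)\xi\|^2\,\mathrm dy\Big)^{1/2}.$$
*The second supremum is over unit vectors $\xi=\Pi_n\xi$ and over $R^\sharp\in\{[R]_\tau,[R]_\tau^*\}$ with $|\tau|\leqslant2$.*

**Lemma 3.2.** *If $x$ is a polynomial of degree at most $d$ and $p$ is even, then $\|x\|_{\mathbb L^p}\leqslant|x|_{dp}$.*

**Proof.** Let $|t|\leqslant1$ and $T=T^{(p)}_t(x)$. Moving every power of $D$ in $(T^*T)^{p/2}$ to the right gives
$$\|T\|_p^p=\langle\Omega,y_1\cdots y_p\,\Omega\rangle.$$
Here $y_i=[x]_{t+a_i}$ for even $i$ and $y_i=[x]^*_{t-a_i}$ for odd $i$, with $a_i=\frac{2i-1}{2p}<1$. Each $y_i$ creates at most $d$ particles, so we may replace it by $\Pi_{dp}\,y_i\,\Pi_{dp}$. □

By monotonicity in $p$, a bound $|x|_n\leqslant Cn^\alpha$ for all $n$ thus gives $\|x\|_{\mathbb L^p}\lesssim Cp^\alpha$ for all real $p\geqslant1$.

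The next lemma is the key estimate. For $F:Y\to\mathcal K$, let $B(F)$ be the best constant in the Bessel inequality
$$\int_Y|\langle F(y),v\rangle|^2\,\mathrm dy\leqslant B(F)^2\|v\|^2,\qquad v\in\mathcal K.$$

**Lemma 3.3.** *Let $R(y)$ be polynomials of one parity, such that the integral below converges in norm. Then*
$$\Big|\int_Y\beta(F(y))\diamond R(y)\,\mathrm dy\Big|_n\lesssim\sqrt n\,B(F)\,\|R\|_{n,Y}.$$

**Proof.** The operator $K=\int|F(y)\rangle\langle F(y)|\,\mathrm dy$ is at most $B(F)^2$. Hence, for unit vectors $\xi,\xi'$ in the range of $\Pi_n$,
$$\int\|a(F(y))\xi\|^2\,\mathrm dy=\langle\xi,\mathrm d\Gamma(K)\xi\rangle\leqslant nB(F)^2.$$
By (2.2),
$$\langle\xi',(\beta(F)\diamond R)\,\xi\rangle=\langle a(F)\xi',R\xi\rangle\pm\langle R^*\xi',a(SF)\xi\rangle.$$
Integrate over $y$ and apply the Cauchy–Schwarz inequality. For $\tau\neq0$, replace $F$ by $\delta^\tau F$ and $R$ by $[R]_\tau$. The bounded maps $S$ and $\delta^\tau$, $|\tau|\leqslant2$, change $B(F)$ by at most a constant factor. □

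**Definition 3.4.** *A cut-off field of dimension $\kappa\in(0,1)$ is a family*
$$\varphi_t(x)=\sum_{k\in\mathbb Z^2}\mathrm e^{\mathrm ik\cdot x}\beta(F_{t,k}),\qquad t>0,\quad x\in\mathbb T^2,$$
*with the following properties:*

- *$F_{t,k}\in\mathcal K_k$, for mutually orthogonal subspaces $\mathcal K_k\subset\mathcal K$;*
- *$\|F_{t,k}\|\lesssim\langle k\rangle^{\kappa-1}$;*
- *$F_{t,k}$ vanishes for $t<|k|$ and is independent of $t$ for $t\geqslant2|k|$.*

**Proposition 3.5.** *Let $W_t(x)=[\![\varphi^1_t(x)\cdots\varphi^r_t(x)]\!]$, where the $\varphi^i$ are cut-off fields of dimension $\kappa$, and let $r\kappa<\eta\leqslant1$. For $w\in L^2(\mathbb T^2)$ and $1\leqslant s\leqslant t$,*
$$\Big|\int_{\mathbb T^2}w\,(W_t-W_s)\,\mathrm dx\Big|_n\lesssim n^{1/2}s^{r\kappa-1}\|w\|_{L^2},\tag{3.1}$$
$$\big\|A^{-\eta}\big(w\,(W_t-W_s)\big)\big\|_{n,\mathbb T^2}\lesssim n^{\eta/2}s^{r\kappa-\eta}\|w\|_{L^2}.\tag{3.2}$$

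**Proof.** Both bounds are summable over dyadic values of $s$, so we may assume $t\leqslant2s$. For each field write $F_t(x)=\sum_k\mathrm e^{\mathrm ik\cdot x}F_{t,k}$. Orthogonality and Parseval's identity give
$$\|F_t(x)\|\lesssim t^\kappa,\qquad B(F_t-F_s)\leqslant\sup_{|k|>s/2}\|F_{t,k}-F_{s,k}\|\lesssim s^{\kappa-1}.$$
By telescoping and antisymmetry, $W_t-W_s$ is a sum of $r$ terms $\pm(\varphi^i_t-\varphi^i_s)\diamond R$. Each $R$ is a Wick product of $r-1$ fields with cut-off $s$ or $t$. By (2.3), $\|wR\|_{n,\mathbb T^2}\lesssim s^{(r-1)\kappa}\|w\|_{L^2}$. Lemma 3.3 now gives (3.1).

For (3.2), let $f=(w\,(W_t-W_s))^\sharp\xi$, with $\sharp$ and $\xi$ as in Definition 3.1. By (2.3), and by (3.1) with weight $w\,\mathrm e^{\pm\mathrm ik\cdot x}$ and $n+r$ particles,
$$\|f\|_{L^2}\lesssim s^{r\kappa}\|w\|_{L^2},\qquad\|A^{-1}f\|_{L^2}\lesssim\sup_k\|\hat f(k)\|\lesssim n^{1/2}s^{r\kappa-1}\|w\|_{L^2}.$$
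Finally, $\|A^{-\eta}f\|_{L^2}\leqslant\|f\|_{L^2}^{1-\eta}\|A^{-1}f\|_{L^2}^{\eta}$. □

# 4 Stochastic calculus

This section is needed only for Section 5.2. We recall the setting of [DFGG25, Section 5.2], derive a bound on Itô integrals from Lemma 3.3, and prove Girsanov's formula for finitely many modes.

Let $\mathfrak h=L^2(\mathbb T^2;\mathbb C^4)$, and identify $\mathcal K$ with $(\mathbb C\oplus L^2(\mathbb R_+))\otimes(\mathfrak h\oplus\mathfrak h)$. The Grassmann Brownian motion and the independent initial Gaussian field are
$$X_t(f)=\beta\big((0\oplus\mathbf 1_{[0,t]})\otimes\Lambda f\big),\qquad\tilde X_0(f)=\beta\big((1\oplus0)\otimes\Lambda_0A^{-1/2}f\big).$$
Here $\Lambda,\Lambda_0:\mathfrak h\to\mathfrak h\oplus\mathfrak h$ are constant matrices, chosen so that all these variables anticommute and
$$\omega(X_t(f)X_s(g))=(t\wedge s)\int f\cdot Jg\,\mathrm dx,\qquad\omega(\tilde X_0(f)\tilde X_0(g))=c_0\int f\cdot JA^{-1}g\,\mathrm dx.$$
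The dot is bilinear, $J$ is an invertible antisymmetric $4\times4$ matrix, and $c_0>0$.

The algebra $\mathscr M$ carries a filtration with $\omega$-preserving conditional expectations $\omega_t$. The process $X$ is adapted, $\tilde X_0$ belongs to the time-zero algebra, and $\omega_t=\omega$ on polynomials in the increments of $X$ after time $t$.

Let $\mathcal G\subset\mathbb L^\infty$ be any closed graded-commutative unital subalgebra having the $X_t(f)$ and $\tilde X_0(f)$ among its odd elements. Let $\mathcal G_t$ be its subalgebra fixed by $\omega_t$. For $\mathcal G^4$-valued functions on $\mathbb T^2$ we write
$$(b,b')=\int_{\mathbb T^2}b\cdot J^{-1}b'\,\mathrm dx.$$
Fix $T>0$ and put $Y_T=[0,T]\times\mathbb T^2$.

## 4.1 Itô integration

Call $c=(c_s(x))_{(s,x)\in Y_T}$ an *integrand* if it has four components and finitely many Fourier modes in $x$, and if its Fourier coefficients satisfy two conditions:

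- they are polynomials of one parity and degree at most $3$ in $\tilde X_0$ and in Wiener integrals over $[0,s]$;
- they are step functions of $s$, or are continuous in $s$ for the norm $\sup_{|\tau|\leqslant2}\|[\,\cdot\,]_\tau\|$.

We extend $\|\cdot\|_{n,Y_T}$ to such functions by summing over the four components.

**Lemma 4.1.** *For an integrand $c$, the left-point Riemann sums for $\int_0^t(c_s,\mathrm dX_s)$ converge in $\mathbb L^{\infty-}$. For integrands $c,c'$, even $p$ and $t\leqslant T$,*
$$\Big\|\int_0^t(c_s,\mathrm dX_s)\Big\|_{\mathbb L^p}\lesssim\sqrt p\,\|c\|_{4p,Y_T},\qquad\Big\|\int_0^t(c_s,c'_s)\,\mathrm ds\Big\|_{\mathbb L^p}\lesssim\|c\|_{6p,Y_T}\|c'\|_{6p,Y_T}.$$

**Proof.** Suppose first that $c$ is constant on the intervals $I$ of a partition of $[0,t]$. Let $(e_\alpha)$ be a real trigonometric orthonormal basis of $\mathfrak h$. For $s\in I$ put
$$F(s,\alpha)=(0\oplus|I|^{-1}\mathbf 1_I)\otimes\Lambda(J^{-1})^{\top}e_\alpha,\qquad R(s,\alpha)=\int c_s\cdot e_\alpha\,\mathrm dx.$$
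Increments have no contractions with the past, so the Riemann sum equals
$$\pm\sum_\alpha\int_0^t\beta(F(s,\alpha))\diamond R(s,\alpha)\,\mathrm ds.$$
The vectors $|I|^{-1/2}\mathbf 1_I\otimes e_\alpha$ are orthonormal, so $B(F)\lesssim1$. Lemmas 3.3 and 3.2, with Parseval's identity, give the first bound. Applied to differences of step approximations, this bound also settles the continuous case.

For the second bound, Cauchy–Schwarz gives $|\int_0^t(c_s,c'_s)\,\mathrm ds|_n\lesssim\|c\|_{n,Y_T}\|c'\|_{n,Y_T}$. Apply Lemma 3.2, first to step functions and then in the limit. □

## 4.2 Girsanov's formula

Let $0<\theta<\frac12$ and $L=A^{1-2\theta}$. Let $h_0\in C^1(\mathbb T^2;\mathcal G_0^4)$ have odd components. Set
$$X^A_t=\mathrm e^{-tL}\tilde X_0+\int_0^t\mathrm e^{-(t-s)L}A^{-\theta}\,\mathrm dX_s,\qquad u_t=X^A_t+\mathrm e^{-tL}h_0.$$
Let $b(s,\chi)$ be an odd polynomial of degree at most $3$ in $P_N\chi$, with values in the range of $P_N$ and scalar coefficients continuous in $s$. Consider the equation
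$$\chi_t=u_t+\int_0^t\mathrm e^{-(t-s)L}A^{-\theta}b(s,\chi_s)\,\mathrm ds.\tag{4.1}$$

The process $b_s=b(s,u_s)$ is a finite sum of integrands, each multiplied by a product of Fourier coefficients of $h_0$. These factors lie in $\mathcal G_0$ and can be pulled out of the integrals, up to sign. For fixed $N$, the integrands are uniformly bounded. Thus Lemma 4.1 defines
$$E_t=\int_0^t(b_s,\mathrm dX_s)-\frac12\int_0^t(b_s,b_s)\,\mathrm ds\tag{4.2}$$
and shows that $E_t$ and its Riemann sums have $\mathbb L^p$ norms at most $C_N\sqrt p$.

An *observable* $\mathcal O(\chi)$ is a polynomial in finitely many $\chi_t(f)$, with $t\leqslant T$ and $f$ smooth.

**Proposition 4.2.** *Equation (4.1) has a unique global solution with odd values in $\mathcal G$. For every observable,*
$$\omega_0(\mathcal O(\chi))=\omega_0\big(\mathcal O(u)\,\mathrm e^{E_T}\big).\tag{4.3}$$

Global existence goes back to [ABDG22]. The identity is proved in [DFGG25] through Lévy's characterization. We instead iterate the translation formula for Grassmann Gaussian integrals [FKT02].

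**Proof.** *Existence.* The difference $\chi-u$ lies in the range of $P_N$. Its finitely many coordinates solve an ODE with polynomial right-hand side in the Banach algebra $\mathcal G$, so there is a unique local solution. These coordinates are odd, so they have only finitely many non-zero monomials. The monomials solve a *linear* system whose coefficients are polynomials in $P_Nu_t$. Gronwall's lemma therefore excludes blow-up.

*Discrete time.* Let $\varepsilon=T/M$ and $t_i=i\varepsilon$, and write $\lfloor s\rfloor=t_i$ for $s\in[t_i,t_{i+1})$. For $0\leqslant i\leqslant M$, define $\chi^{(i)}$ recursively by
$$\chi^{(i)}_t=u_t+\int_0^t\mathbf 1_{s\geqslant t_i}\,\mathrm e^{-(t-s)L}A^{-\theta}\,b\big(\lfloor s\rfloor,\chi^{(i)}_{\lfloor s\rfloor}\big)\,\mathrm ds.$$
Thus $\chi^{(M)}=u$ on $[0,T]$, and $\chi^{(0)}$ is the Euler scheme for (4.1). Define the even elements
$$\ell_i=(b_{t_i},X_{t_{i+1}}-X_{t_i}),\qquad z_i=\exp\big(\ell_i-\tfrac\varepsilon2(b_{t_i},b_{t_i})\big).$$
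The exponential is a finite sum, by nilpotency.

Let $\Phi$ be a polynomial, with coefficients in $\mathcal G_{t_i}$, in Wiener integrals $\xi=\int_{t_i}^T\mathrm dX_s(f_s)$. On such polynomials $\omega_{t_i}$ is given by Wick's rule. Since $b_{t_i}$ is odd and $J^\top=-J$,
$$\omega_{t_i}(\ell_i^2)=\varepsilon\,(b_{t_i},b_{t_i}),\qquad\omega_{t_i}(\xi\ell_i)=\int_{t_i}^{t_{i+1}}\!\!\int_{\mathbb T^2}f_s\cdot b_{t_i}\,\mathrm dx\,\mathrm ds.$$
In the Wick expansion of $\omega_{t_i}(\Phi\,\mathrm e^{\ell_i})$, the pairings among the copies of $\ell_i$ sum to $\exp(\frac\varepsilon2(b_{t_i},b_{t_i}))$. The pairings of $\ell_i$ with $\Phi$ replace each $\xi$ by $\xi+\omega_{t_i}(\xi\ell_i)$. Under $\omega_{t_i}$, multiplying by $z_i$ is therefore the same as adding $b_{t_i}\,\mathrm ds$ to $\mathrm dX_s$ on $[t_i,t_{i+1})$.

This shift turns $\chi^{(i+1)}$ into $\chi^{(i)}$, because both equal $u$ up to time $t_i$. Hence
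$$\omega_{t_i}\big(\mathcal O(\chi^{(i)})\big)=\omega_{t_i}\big(\mathcal O(\chi^{(i+1)})\,z_i\big).$$
Multiplying by $z_0\cdots z_{i-1}\in\mathcal G_{t_i}$, applying $\omega_0$ and iterating, we get
$$\omega_0\big(\mathcal O(\chi^{(0)})\big)=\omega_0\big(\mathcal O(u)\,z_0\cdots z_{M-1}\big).$$

*The limit $M\to\infty$.* The drift is locally Lipschitz and the exact solution is bounded on $[0,T]$. By Gronwall's lemma, the Euler scheme converges to it in $\mathcal G$. Since even elements commute, $z_0\cdots z_{M-1}$ is the exponential of the Riemann sum for $E_T$. It converges to $\mathrm e^{E_T}$ by Lemmas 4.1 and 2.1. □

# 5 Applications

## 5.1 The $\Psi^4_2$ measure

Let $\theta\geqslant0$, and let $\zeta$ be a smooth function on $\mathbb R_+$ that equals $1$ on $[0,\frac12]$ and vanishes outside $[0,1]$. As in [DFGG25, Section 5.1], let $\Psi_t$ be the Grassmann Brownian martingale on $\mathfrak h=L^2(\mathbb T^2;\mathbb C^4)$ whose covariance $G_t$ is the Fourier multiplier
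$$\langle k\rangle^{2\theta-2}\zeta(|k|/t)\,(\mathbb 1\oplus-\mathbb 1).$$
It is realized with $\mathcal K=L^2(\mathbb R_+;\mathfrak h\oplus\mathfrak h)$ as
$$\Psi_t(f)=\beta\big(s\mapsto\mathbf 1_{[0,t]}(s)\,\Lambda_s|\dot G_s|^{1/2}f\big).$$
Here $\Lambda_s:\mathfrak h\to\mathfrak h\oplus\mathfrak h$ is a fixed multiple of an isometry, and it preserves momenta and components.

Let $\bar\Psi_{t,\pm}(x)$ and $\Psi_{t,\pm}(x)$ be the four components of $\sum_k\mathrm e^{\mathrm ik\cdot x}\zeta(|k|/t)\Psi_t(\mathrm e^{-\mathrm ik\,\cdot})$. Set
$$V_t=\int_{\mathbb T^2}\Big[\!\!\Big[\Big(\sum_{\sigma=\pm}\bar\Psi_{t,\sigma}(x)\Psi_{t,\sigma}(x)\Big)^2\Big]\!\!\Big]\,\mathrm dx,\qquad Z^{(\lambda)}_t=\mathrm e^{\lambda V_t}.$$

The following contains Theorems 5.1 and 5.3 of [DFGG25].

**Theorem 5.1.** *Let $0\leqslant\theta<\frac14$ and $0<\nu<1-4\theta$.*

*i. There is $V\in\mathbb L^{\infty-}$ such that $\|V_t-V\|_{\mathbb L^p}\lesssim\sqrt p\,t^{-\nu}$ for $t\geqslant1$ and $1\leqslant p<\infty$.*

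*ii. For all $\lambda\in\mathbb C$ and $p<\infty$, the family $(Z^{(\lambda)}_t)_t$ is bounded in $\mathbb L^p$, and $\|Z^{(\lambda)}_t-\mathrm e^{\lambda V}\|_{\mathbb L^p}\lesssim_{p,\lambda}t^{-\nu}$ for $t\geqslant1$.*

*iii. For all $\lambda$ outside a closed discrete set not containing $0$, and in particular for small $|\lambda|$,*
$$\lim_{t\to\infty}\frac{\omega(\,\cdot\,Z^{(\lambda)}_t)}{\omega(Z^{(\lambda)}_t)}=\frac{\omega(\,\cdot\,\mathrm e^{\lambda V})}{\omega(\mathrm e^{\lambda V})}$$
*in the norm of the dual of $\mathbb L^p$, for every $1<p\leqslant\infty$.*

**Proof.** The $k$-th mode of each component is $\beta(F_{t,k})$, where $F_{t,k}$ has momentum $-k$ and
$$\|F_{t,k}\|^2=C\langle k\rangle^{2\theta-2}\zeta(|k|/t)^2\int_0^t|\partial_s\zeta(|k|/s)|\,\mathrm ds\lesssim\langle k\rangle^{2\theta-2}.\tag{5.1}$$
This vector vanishes for $t<|k|$ and is constant for $t\geqslant2|k|$. So the components are cut-off fields of dimension $\kappa=(1-\nu)/4>\theta$.

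Apply (3.1) with $r=4$ and $w=1$, and then Lemma 3.2. This gives
$$\|V_t-V_s\|_{\mathbb L^p}\lesssim\sqrt p\,s^{-\nu},\qquad1\leqslant s\leqslant t,$$
which proves i.

For $t\leqslant1$, the $V_t$ are uniformly bounded in $\mathbb L^\infty$ by (2.3). Hence $\sup_t\|V_t\|_{\mathbb L^p}\lesssim\sqrt p$, and Lemma 2.1 gives ii.

The function $\omega(\mathrm e^{\lambda V})=\sum_j\lambda^j\omega(V^j)/j!$ is entire and equals $1$ at $\lambda=0$. Away from its zeros, iii follows from ii and (2.1). □

**Remark 5.2.** The threshold $\frac14$ cannot be raised. The vector $\frac12V_t\Omega$ is an orthogonal sum, over $k_1+\dots+k_4=0$, of wedge products of four vectors as in (5.1). For $t\geqslant20s$ and $s\geqslant1$, the terms with all $|k_i|\in(s,10s]$ contribute at least a constant times $s^6s^{8\theta-8}$ to $\|(V_t-V_s)\Omega\|^2$. Summing over scales gives $\|V_t\|_{\mathbb L^2}\geqslant\|V_t\Omega\|\to\infty$ when $\theta\geqslant\frac14$.

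The same count shows that the exponent $1-3\theta$ in Lemma 5.4 of the arXiv version of [DFGG25] should read $1-4\theta$. With this correction, the argument given there covers $8\theta<1$. Theorem 5.1 includes the whole stated range $7\theta<1$.

## 5.2 Weak solution of the stochastic quantization equation

We return to the setting of Section 4. Write $\chi=(\chi^1,\bar\chi^1,\chi^2,\bar\chi^2)$ and $|\chi|^2=\chi^1\bar\chi^1+\chi^2\bar\chi^2$. Let $[\![\chi|\chi|^2]\!]$ be the polynomial obtained from $\chi|\chi|^2$ by subtracting the contractions of $P_NX^A_s(x)$. The counterterm is independent of $s$ when $X^A$ is stationary, that is, when $c_0=\frac12$. We allow any $c_0>0$.

For $\lambda\in\mathbb C$ and $N\geqslant1$, the approximate equation is
$$\chi^N_t=\tilde X_0+h_0-\int_0^t\Big(L\chi^N_s+\lambda A^{-2\theta}P_N[\![P_N\chi^N_s|P_N\chi^N_s|^2]\!]\Big)\mathrm ds+A^{-\theta}X_t.$$
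Its mild form is (4.1) with
$$b^N(s,\chi)=-\lambda A^{-\theta}P_N[\![P_N\chi|P_N\chi|^2]\!].$$
Let $E^N_t$ be the corresponding exponent (4.2), and put $Z^N_t=\exp E^N_t$. This is the Girsanov density $Z^{N,h_0}_t$ of [DFGG25], with signs and pairing fixed by (4.3).

The following contains Theorem 5.14 of [DFGG25].

**Theorem 5.3.** *Let $0<\theta<\frac12$ and $\gamma=\frac14\min(\theta,1-2\theta)$. Let $h_0\in C^1(\mathbb T^2;\mathcal G_0^4)$ be odd. There is a process $Z_t\in\mathbb L^{\infty-}$ such that, for all $T$ and all $p<\infty$,*
$$\sup_{t\leqslant T}\|Z^N_t-Z_t\|_{\mathbb L^p}\lesssim_{p,T}N^{-\gamma}.$$
*For every observable $\mathcal O$ involving times up to $T$,*
$$\lim_{N\to\infty}\omega_0\big(\mathcal O(\chi^N)\big)=\omega_0\big(\mathcal O(X^A+\mathrm e^{-\,\cdot\,L}h_0)\,Z_T\big)\qquad\text{in }\mathbb L^{\infty-}.$$

**Proof.** The values of $h_0$ need not be polynomials. We first separate them from the Gaussian fields, and then apply Proposition 3.5.

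*The initial condition.* Put $H_0=h_0$ and $H_i=\partial_ih_0$ for $i=1,2$. Comparing Fourier coefficients, we have
$$P_N\mathrm e^{-sL}h_0=\sum_{i=0}^2g^{N,i}_s*H_i,$$
where
$$\big(\hat g^{N,i}_s(k)\big)_{i=0,1,2}=\mathbf 1_{|k|\leqslant N}\,\mathrm e^{-s(|k|^2+m^2)^{1-2\theta}}\langle k\rangle^{-2}\,(1,-\mathrm ik_1,-\mathrm ik_2).$$
Using $\mathrm e^{-y}\leqslant y^{-1/8}$, we obtain for $N\leqslant N'$
$$\|g^{N,i}_s\|_{L^2}\lesssim s^{-1/8},\qquad\|g^{N',i}_s-g^{N,i}_s\|_{L^2}\lesssim s^{-1/8}N^{-(1-2\theta)/4}.\tag{5.2}$$

Substitute $u=X^A+\mathrm e^{-\,\cdot\,L}h_0$ in $b^N$ and use the binomial formula for Wick products. Then $b^N(s,u_s)$ becomes a fixed finite linear combination of terms
$$\int_{(\mathbb T^2)^j}c^N_s(z)\,H(z)\,\mathrm dz,\qquad c^N_s(z)=P_NA^{-\theta}\big(w^N_s(\cdot,z)\,W_{N,s}\big)\,v,\qquad0\leqslant j\leqslant3.$$
The notation is as follows:

- $v\in\mathbb C^4$ is a constant vector;
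- $W_{N,s}(x)$ is a Wick product of $3-j$ components of $P_NX^A_s(x)$;
- $w^N_s(x,z)=\prod_{l=1}^jg^{N,i_l}_s(x-z_l)$ is a scalar weight;
- $H(z)\in\mathcal G_0$ is a product of components of the $H_{i_l}(z_l)$, so it is bounded in $\mathbb L^\infty$.

Since $s^{-3/8}\in L^2(0,T)$, (5.2) gives the following bounds in $L^2(\mathrm ds\,\mathrm dx\,\mathrm dz)$:
$$\|w^N\|_{L^2}\lesssim1,\qquad\|w^{N'}-w^N\|_{L^2}\lesssim N^{-\gamma}.\tag{5.3}$$

*The drift.* The $k$-th mode of a component of $X^A_s$ is $\beta(F)$, where $F$ has momentum $-k$ and
$$\|F\|^2\lesssim\langle k\rangle^{-2}+\int_0^s\mathrm e^{-2s'(|k|^2+m^2)^{1-2\theta}}\langle k\rangle^{-4\theta}\,\mathrm ds'\lesssim\langle k\rangle^{-2}.$$
With $N$ as the cut-off parameter, the components of $P_NX^A_s$ are therefore cut-off fields of dimension $\kappa=\theta/12$, uniformly in $s$. Apply (3.2) with $\eta=\theta/2$, and bound $W_{1,s}$ by (2.3). For every $w\in L^2(\mathbb T^2)$ this gives
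$$\big\|A^{-\theta/2}(w\,W_{N,s})\big\|_{n,\mathbb T^2}\lesssim n^{\theta/4}\|w\|_{L^2},$$
$$\big\|A^{-\theta/2}\big(w\,(W_{N',s}-W_{N,s})\big)\big\|_{n,\mathbb T^2}\lesssim n^{\theta/4}N^{-\theta/4}\|w\|_{L^2}.$$

By Parseval's identity, the multipliers $P_NA^{-\theta/2}$ and $(P_{N'}-P_N)A^{-\theta/2}$ have norms $O(1)$ and $O(N^{-\theta})$ with respect to $\|\cdot\|_{n,\mathbb T^2}$. To estimate $c^{N'}-c^N$, change the cut-off successively in the outer projection, the weight and the Wick product. Integrating in $s$ and $z$ and using (5.3), we find
$$\int\|c^N(z)\|_{n,Y_T}\,\mathrm dz\lesssim n^{\theta/4},\qquad\int\|c^{N'}(z)-c^N(z)\|_{n,Y_T}\,\mathrm dz\lesssim n^{\theta/4}N^{-\gamma}.\tag{5.4}$$

*The density.* In (4.2), pull out the factors $H(z)$ and estimate them in $\mathbb L^\infty$. By Lemma 4.1 and (5.4), the stochastic integral has $\mathbb L^p$ norm $O(p^{1/2+\theta/4})$, and the quadratic term has $\mathbb L^p$ norm $O(p^{\theta/2})$. The same bounds hold for differences, with an extra factor $N^{-\gamma}$. Thus, uniformly in $t\leqslant T$,
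$$\|E^N_t\|_{\mathbb L^p}\lesssim p^\alpha,\qquad\|E^{N'}_t-E^N_t\|_{\mathbb L^p}\lesssim p^\alpha N^{-\gamma},\qquad\alpha=\tfrac12+\tfrac\theta4<1.$$
Lemma 2.1 gives the first assertion, with $Z_t=\exp(\lim_NE^N_t)$. Since $\mathcal O(u)\in\mathbb L^\infty$ and $\omega_0$ is a contraction on $\mathbb L^p$, the second follows by letting $N\to\infty$ in (4.3). □
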